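# The number of values of a random polynomial that fall in a short arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the values modulo one of a random polynomial of degree $d$ have Poisson correlations up to order $(1/4-o(1))d^2$, although only $d+1$ coefficients are random, and that this fails at order $(d+1)(d+2)/2$. In degree two we also find the growth exponent of every moment.

## 1 Introduction

Let $d\ge2$, and let $P(x)=\alpha_0+\alpha_1x+\dots+\alpha_dx^d$, where the coefficients are independent and uniform in $\mathbb R/\mathbb Z$. Given arcs $I_1,\dots,I_m\subseteq\mathbb R/\mathbb Z$ of lengths $\lambda_1/N,\dots,\lambda_m/N$, let $C_N(I_1,\dots,I_m)$ be the number of $m$-tuples of distinct integers $1\le n_i\le N$ with $P(n_i)\in I_i$ for every $i$. When all the arcs equal one arc of length $\lambda/N$, this is the falling factorial $(Z_N)_m$ of the number $Z_N$ of $n\le N$ with $P(n)$ in that arc.

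If the values $P(n)$ were independent, the mean of $C_N$ would tend to $\lambda_1\cdots\lambda_m$, and the moments of $Z_N$ would tend to those of a Poisson variable. Any $d+1$ of the values are independent, which settles $m\le d+1$. Larger sets of values are tied together by the integer solutions of
$$a_1n_1^j+\dots+a_mn_m^j=0\qquad(0\le j\le d),\tag{1}$$
and arcs of length $1/N$ detect the solutions with $a_i=O(N)$. If the $j$th equation held with probability $N^{-j-1}$, a tuple $(n_1,\dots,n_m)$ would have on average $N^{m-(d+1)(d+2)/2}$ nonzero solutions of this size. One may therefore hope that the number of Poisson moments grows like the square of the number of random coefficients.

The question of how many moments are Poisson comes from the Berry–Tabor conjecture [BT], since for $d=2$ the values $P(n)$ model the quasi-energies of a kicked rotator. In that degree the first four moments are Poisson, due to Pellegrinotti [P], and those beyond the 26th are not, due to Sinai [S]; see the account in [LRT]. For the one-parameter family $\alpha n^d$ and almost every $\alpha$, the pair correlation is Poisson, due to Rudnick and Sarnak [RS]. So is the $\ell$-point correlation when $d>(2\ell)^{4\ell}$, due to Lutsko, Rome and Technau [LRT]. We know of no earlier result in which the order of the correlation grows faster than linearly in $d$.

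Our main result gives quadratic growth. Put
$$u=\max\Big(d+1,\Big\lfloor\frac{d(d+1)}4\Big\rfloor\Big),\qquad m_0=d+u-\lfloor\log_2u\rfloor .$$

**Theorem 1.** *Let $d\ge3$ and $m\le m_0$, and fix $\lambda_1,\dots,\lambda_m>0$. There is a $c>0$ such that*
$$\mathbb E\,C_N(I_1,\dots,I_m)=\lambda_1\cdots\lambda_m+O(N^{-c}),$$
*uniformly in the positions of the arcs. In particular, the first $m_0$ moments of $Z_N$ tend to those of a Poisson variable of mean $\lambda$.*

For example, eleven random coefficients give thirty-three Poisson moments. The next theorem shows that the order of magnitude of $m_0$ cannot be improved.

**Theorem 2.** *Let $d\ge2$. There is a $c_d>0$ such that, for all $m\ge1$ and $\lambda>0$,*
$$\liminf_{N\to\infty}\,N^{(d+1)(d+2)/2-m}\;\mathbb E\,(Z_N)_m\ge c_d\lambda^{d+1}.$$
*If $d=2$, then $\mathbb E\,Z_N^m=N^{\max(0,\,m-6)+o(1)}$ for every $m\ge1$.*

Thus the factorial moment of order $(d+1)(d+2)/2$ is not Poisson for small $\lambda$, and all higher ones diverge. The number of Poisson moments is therefore of exact order $d^2$. The lower bounds in Theorem 2 are easy; its substance is the upper bound for $d=2$.

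**Corollary 3.** *Let $d\ge3$ and $2\ell\le m_0$. For almost every $(\alpha_1,\dots,\alpha_d)$ the sequence $P(n)\bmod1$ has Poisson $\ell$-point correlation. That is, for all bounded intervals $J_1,\dots,J_\ell\subset\mathbb R$,*
$$\int_0^1C_N(y+J_1/N,\dots,y+J_\ell/N)\,dy\longrightarrow|J_1|\cdots|J_\ell|.$$

The proofs begin with a bound for the probability that a short arc contains many values. It adapts the high–low method and the induction on scales which Guth, Solomon and Wang [GSW] developed for well-spaced tubes. It also uses the broad–narrow dichotomy of Bourgain and Guth [BG] and the decoupling theorem of Bourgain, Demeter and Guth [BDG]. This controls moments only up to a factor $N^\varepsilon$. We obtain asymptotics by showing that many small solutions of (1) would produce many small solutions with fewer terms.

Sections 3 and 4 prove the probability bound. Sections 5 to 7 deduce Theorem 1, and Section 8 contains the proofs of Theorem 2 and Corollary 3.

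**Remark 4.** We do not find the exact number of Poisson moments. For large $d$ our upper and lower bounds differ by a factor $2+o(1)$, and for $d=2$ the fifth moment remains undecided. We also do not prove that $Z_N$ has a Poisson limit in distribution.

## 2 Notation

We put $\Delta=d(d+1)/2$ and $m_*=d+1+u$, and note that $d+1\le u\le\Delta$. We write $[N]=\{1,\dots,N\}$, $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. The set of $m$-tuples of distinct elements of $[N]$ is $[N]^m_*$. The *size* of a vector is its maximum norm.

Implied constants may depend on $d$, $m$, the $\lambda_i$ and fixed small exponents. The relation $f\lessapprox g$ means that $f\ll_\varepsilon N^\varepsilon g$ for every $\varepsilon>0$. In Sections 3 and 4 a parameter $X$ replaces $N$ in this definition.

Let $V$ be the space of real polynomials of degree at most $d$, and let $\mathbb T$ be its quotient by the polynomials with integer coefficients. Then $P$ is distributed by the Haar probability measure $|\cdot|$ of $\mathbb T$. We set
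$$Z(J,w)=\#\{n\in J:\|P(n)\|\le w\},\qquad p(N,w,k)=|\{Z([N],w)\ge k\}|.$$
The map $P(x)\mapsto P(x+1)$ preserves the measure, so $[N]$ may be replaced here by any $N$ consecutive integers.

Evaluation at $d+1$ distinct integers is a surjective homomorphism $\mathbb T\to(\mathbb R/\mathbb Z)^{d+1}$. This gives the independence mentioned above, and hence
$$p(N,w,k)\ll(Nw/k)^{d+1}\qquad(k\ge d+1).\tag{2}$$

## 3 Decomposition into blocks

In this section and the next we improve (2) by a factor $k^{-u}$.

**Proposition 5.** *Let $d\ge2$ and $\varepsilon>0$. If $w\ge N^{-2}$ and $k\ge\max(d+1,N^{1+\varepsilon}w)$, then*
$$p(N,w,k)\ll N^\varepsilon(Nw)^{d+1}k^{-m_*}.$$

We need the conical form of the theorem of [BDG].

**Theorem 6 (decoupling).** *Let $2\le r\le2\Delta$ and $A\ge1$, and let $\theta_1,\dots,\theta_D\in[0,1]$ be $1/D$-separated. Suppose that $F_j\in L^r(V)$ has Fourier support in*
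$$\{\xi\in V^*:\ A^{-1}\le|\xi(1)|\le A,\quad|\xi((x-\theta_j)^i)|\le AD^{-i}\ \ (1\le i\le d)\}.$$
*Then $\|\sum_jF_j\|_r^r\ll_\varepsilon A^{O(1)}D^{r/2-1+\varepsilon}\sum_j\|F_j\|_r^r$.*

This is [BGHS, Theorem 4.4] for the moment curve in $V$ with derivative $\theta\mapsto(x-\theta)^d$. To obtain the dependence on $A$, decompose dyadically along the long direction of each box, rescale, and divide the $\theta_j$ into $O(A^2)$ more widely separated families. The inequality also holds for periodic functions, with norms taken over a period. Indeed, one may multiply them by a widely dilated function with compact Fourier support and let the dilation tend to infinity.

Let $X$ be large, let $1\le k\le N\le X^2$, and let $D,K\in[N]$. Divide $[N]$ into the blocks $J_j=\big((j-1)N/D,\,jN/D\big]\cap\mathbb Z$, where $1\le j\le D$. For a power of two $E\le D$, put
$$M=\frac k{2E(1+\log D)},\qquad q=p(\lceil N/D\rceil,2w,M),$$
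$$A_j=\{Z(J_j,w)\ge M\},\qquad A_j'=\{Z(J_j,2w)\ge M\}.$$
Then $|A_j'|\le q$. Let $U_E$ be the set of polynomials lying in at least $E$ of the sets $A_j$. If $Z([N],w)\ge k$, then for some $i$ the $i$th largest of the numbers $Z(J_j,w)$ is at least $k/(i(1+\log D))$. Hence
$$\{Z([N],w)\ge k\}\subseteq\bigcup_EU_E.\tag{3}$$

Let $\Pi=\{R\in V:|R|\le1\text{ on }[0,1]\}$, and define $L_j:V\to V$ by
$$(L_jR)(x)=wR(Dx/N-j+1).$$
The elements of $L_j\Pi$ are bounded by $w$ on $J_j$, so
$$A_j+L_j\Pi\subseteq A_j'.\tag{4}$$

**Lemma 7.** *If $Kw\le1$, then for some $T=X^{o(1)}$ we have*
$$|U_E|\le p(N,TKw,Kk/T)+TK^{O(1)}\min\big(D/E^2,\,(D/E^2)^\Delta\big)\,q.$$

*Proof.* Fix a Schwartz function $\varphi\ge0$ on $V$ which has integral one, is positive on $\Pi$, and has compact Fourier support. Put
$$f_j(P)=\int_V1_{A_j'}(P+L_jR)\,\varphi(R)\,dR.$$
Then $0\le f_j\le1$ and $\int f_j\le q$. By (4), $f_j\ge c$ on $A_j$ for a constant $c>0$.

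Fix a Schwartz function $\psi$ on $\mathbb R$ with $\hat\psi=1$ on $[-1,1]$, and put
$$f_j^{\rm lo}(P)=\int f_j(P+Kwt)\psi(t)\,dt,\qquad f_j^{\rm hi}=f_j-f_j^{\rm lo}.$$
At each point of $U_E$, either $|\sum_jf_j^{\rm lo}|$ or $|\sum_jf_j^{\rm hi}|$ is at least $cE/2$.

Consider the low part. Since $1_{A_j'}\le Z(J_j,2w)/M$, we have
$$|f_j^{\rm lo}(P)|\le\frac1M\sum_{n\in J_j}\iint1\big[\|P(n)+(L_jR)(n)+Kwt\|\le2w\big]\,\varphi(R)\,|\psi(t)|\,dt\,dR.$$
The permitted $t$ lie in intervals of length $4/K$ whose centres are $1/(Kw)\ge1$ apart. Each double integral is therefore $O(1/K)$. If $\|P(n)\|>TKw$, then $R$ or $t$ must be $\gg T$, so the integral decays faster than any power of $T$. For a suitable $T=X^{o(1)}$ with $T\ge(\log X)^2$ we obtain
$$\sum_j|f_j^{\rm lo}|\ll M^{-1}\big(K^{-1}Z([N],TKw)+X^{-1}\big).$$
As $ME\gg k/\log X$, the low part can reach $cE/2$ only where $Z([N],TKw)\ge Kk/T$.

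For the high part, put $\theta_j=(j-1)/D$. Every frequency $\xi$ of $f_j^{\rm hi}$ satisfies
$$|w\xi(1)|\ge1/K,\qquad|w\,\xi((x/N-\theta_j)^i)|\ll D^{-i}\quad(0\le i\le d).$$
After a linear change of variables, Theorem 6 applies with $A\ll K$. Since $\|f_j^{\rm hi}\|_r^r\ll q$, it gives
$$\Big\|\sum_jf_j^{\rm hi}\Big\|_r^r\lessapprox K^{O(1)}D^{r/2}q.$$
Now use Chebyshev's inequality with $r=2$ and with $r=2\Delta$. ∎

Next divide $[N]$ in the same way into $K$ blocks. Call $P$ *broad* if $Z([N],w)\ge k$ and each of these $K$ blocks contributes less than $k/(6d)$.

**Lemma 8.** *Let $S=D^d$, assume that $4Sw<1$, and let $\Omega$ be the set of broad elements of $U_E$. There is a $G\in[1,2S^{d+1}]$ such that*
$$|\Omega|\lessapprox GS^{-d-1}\,p\big(N,\,2Sw,\,ckG^{1/(d+1)}K^{-d}\big)\qquad\text{and}\qquad|\Omega|\lessapprox GD^{1-\Delta}E^{-1}q,$$
*where $c>0$ depends only on $d$.*

*Proof.* Let $\mathcal B=\{Q\in V:|Q|\le w\text{ on }[0,N]\}$, and normalize volume on $V$ by $\operatorname{vol}\mathcal B=1$. For $P\in\mathbb T$ put
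$$g(P)=\operatorname{vol}\{Q\in S\mathcal B:P+Q\in\Omega\}.$$
Then $|\Omega|=S^{-d-1}\int g$. For a power of two $G$, let $Y_G$ be the set where $g>0$ and $G/2<\max(g,1)\le G$. For some $G$ we have $|\Omega|\lessapprox GS^{-d-1}|Y_G|$. We bound $|Y_G|$ in two ways.

Fix $P\in Y_G$, with a lift to $V$, and let $Z'=Z([N],2Sw)$ be its count. Suppose that $Q\in S\mathcal B$ and $P+Q\in\Omega$. Choose $d+1$ integers $n$ with $\|(P+Q)(n)\|\le w$ one after another, avoiding each time the blocks which contain or adjoin an earlier choice. By broadness this gives at least $(k/2)^{d+1}$ tuples. Their entries are $N/K$ apart, and are all counted by $Z'$.

For an entry $n$, the integer nearest to $(P+Q)(n)$ is the one nearest to $P(n)$, because $2Sw<1/2$. By Lagrange interpolation, the polynomials $Q$ which lead to a given tuple lie in a translate of $O(K^d)\mathcal B$. Therefore
$$g(P)\,k^{d+1}\ll K^{d(d+1)}(Z')^{d+1}.$$
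Also $Z'\ge k$, since $g(P)>0$. Thus $Z'\ge ckG^{1/(d+1)}K^{-d}$ on $Y_G$, which proves the first bound.

For the second bound, note that $L_j\Pi$ has volume $D^\Delta$ and lies in $O(S)\mathcal B$. If $P\in Y_G$, some point of $P+S\mathcal B$ lies in $E$ of the sets $A_j$. By (4), for a suitable constant $C$,
$$\sum_j\operatorname{vol}\{Q\in CS\mathcal B:P+Q\in A_j'\}\ge ED^\Delta.$$
Integration over $P$ gives $|Y_G|\,ED^\Delta\ll S^{d+1}Dq$. ∎

## 4 Proof of Proposition 5

Suppose that the proposition fails for some exponent $\varepsilon_0$, and put $\varepsilon=\varepsilon_0/10$. We select an extremal counterexample and show that Lemmas 7 and 8 produce a worse one.

Consider the limits $(\nu,b,\kappa,\pi)$ of
$$\frac1{\log X}\Big(\log N,\ \log\frac1w,\ \log k,\ \log p(N,w,k)\Big)$$
along sequences with $X\to\infty$ and $d+1\le k\le N$. Call such a limit *admissible* if $0\le\nu\le1$, $0\le b\le2$ and
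$$\sigma:=\kappa-\nu+b-\varepsilon(1+b)\ge0.$$
Since $\kappa\le\nu$, an admissible point has $b\ge\varepsilon$. The polynomials bounded by $w$ on $[0,N]$ show that $\pi$ is bounded below. A diagonal argument then shows that the admissible set is compact. On this set define
$$h=\pi-(d+1)(\nu-b)+m_*\kappa,\qquad\Psi=h-\varepsilon(\nu+b)-\varepsilon\exp(-\Delta\sigma/\varepsilon).$$

The failure of the proposition, with $X=N$, gives an admissible point with $h\ge\varepsilon_0$, and so with $\Psi>0$. Fix a point at which $\Psi$ is maximal, together with a sequence converging to it. We pass to subsequences freely. By (2) we have $0<h\le u\kappa$, so $\nu\ge\kappa>0$. Let
$$\beta=\Delta\exp(-\Delta\sigma/\varepsilon)$$
be the derivative in $\sigma$ of the last term of $\Psi$.

Choose $\delta>0$ sufficiently small in terms of $d$, $\varepsilon$ and $\kappa$, and also in terms of $\sigma$ if $\sigma>0$. Put $D=\lfloor X^\delta\rfloor$ and $K=\lfloor X^{\delta^2}\rfloor$. The hypotheses of Lemmas 7 and 8 hold for large $X$. Write $p=p(N,w,k)$.

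Suppose first that half of the probability $p$ comes from polynomials which are not broad. Then
$$p\le2K\,p(\lceil N/K\rceil,w,k/(6d)).$$
The right side gives a point with first coordinates $(\nu-\delta^2,b,\kappa)$. There $\sigma$ is larger, and $h$ is larger by at least $d\delta^2$. This contradicts maximality.

By (3), we may now assume that $p\lessapprox|\Omega|\le|U_E|$, where $E=D^{s+o(1)}$ and $0\le s\le1$. If the first term in Lemma 7 is the larger one, it gives a point with first coordinates $(\nu,b-\delta^2,\kappa+\delta^2)$. There $\sigma$ is larger, and $h$ is larger by at least $u\delta^2$. This is again impossible, so the second term is the larger one.

Write the number from Lemma 8 as $G=S^{(d+1)\gamma+o(1)}=D^{2\Delta\gamma+o(1)}$, with $0\le\gamma\le1$. Lemma 7 and the second bound of Lemma 8 give $p\lessapprox K^{O(1)}D^\tau q$, where
$$\tau=\min\big(1-2s,\ \ \Delta(1-2s),\ \ \Delta(2\gamma-1)+1-s\big).$$
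The probability $q$ gives a point with first coordinates $(\nu-\delta,b,\kappa-s\delta)$. It is admissible, since $\sigma$ increases by $(1-s)\delta$. The change in $h$ is at least $-L\delta-O(\delta^2)$, where
$$L=\tau+us-(d+1)(1-s).$$
The change in $\Psi$ is thus at least $(-L+\varepsilon+\beta(1-s))\delta-O(\delta^2)$. Maximality forces
$$L>\beta(1-s).\tag{5}$$
We show that (5) is impossible, in three cases.

*Case 1: $u=d+1$.* Here $L=\tau+(d+1)(2s-1)$. The first entry of $\tau$ gives $L\le0$ for $s\le1/2$. The second gives $L\le0$ for $s\ge1/2$, since $\Delta\ge d+1$.

*Case 2: $\sigma=0$.* Here $\beta=\Delta$, whereas $L\le\Delta(1-2s)+us\le\Delta(1-s)$.

*Case 3: $u\le\Delta/2$ and $\sigma>0$.* The first bound of Lemma 8 gives a point with first coordinates
$$(\nu,\ b-d\delta,\ \kappa+\gamma d\delta-d\delta^2),$$
which is admissible because $\delta$ is small compared with $\sigma$. In passing to this point, $h$ changes by at least $u\gamma d\delta-O(\delta^2)$, and $\sigma$ changes by at least $-(1-\gamma)d\delta-O(\delta^2)$. Hence $\Psi$ changes by at least
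$$\big(u\gamma+\varepsilon-\beta(1-\gamma)\big)d\delta-O(\delta^2).$$
Maximality forces $\beta(1-\gamma)>u\gamma$.

Put $z=\max(0,\,2s-1,\,1-2\gamma)$, so that $s\le(1+z)/2$ and $\gamma\ge(1-z)/2$. The three entries of $\tau$ give
$$L\le us-\Delta z\le\frac{u(1+z)}2-2uz=\frac{u(1-3z)}2.$$
On the other hand,
$$\beta(1-s)\ge\frac{u\gamma(1-s)}{1-\gamma}\ge\frac{u(1-z)^2}{2(1+z)}\ge\frac{u(1-3z)}2.$$
This contradicts (5), and the proposition follows. ∎

## 5 Setup

From here to the end of Section 7 we assume that $d\ge3$. For $n\in[N]^m_*$, call an integer solution $a$ of (1) a *relation* of $n$. The relations form a lattice $\mathcal L(n)$ of rank $\max(0,m-d-1)$.

Let $\rho_B(n)$ be the number of relations of size at most $B$, including zero. If $\mu_1\le\mu_2\le\dots$ are the successive minima of $\mathcal L(n)$, then (see [BHW])
$$\rho_B(n)\asymp\prod_i\max(1,B/\mu_i).\tag{6}$$
For functions $\varphi_i$ on $\mathbb R/\mathbb Z$ with absolutely convergent Fourier series, integration over the coefficients of $P$ gives
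$$\mathbb E\prod_{i=1}^m\varphi_i(P(n_i))=\sum_{a\in\mathcal L(n)}\ \prod_{i=1}^m\hat\varphi_i(a_i).\tag{7}$$

**Lemma 9.** *For $B\ge1$ we have*
$$\sum_{n\in[N]^m_*}\rho_B(n)\asymp B^m\,\mathbb E\big(Z([N],1/(4B))\big)_m.$$

*Proof.* The function $\max(0,1-4B\|x\|)$ lies below the indicator of $\|x\|\le1/(4B)$. Its Fourier coefficients are non-negative, and are $\gg1/B$ for $|a|\le B$.

With $H=\lfloor B\rfloor$, the function $H^{-2}|\sum_{h=1}^He(hx)|^2$ is non-negative, and is $\gg1$ on the same arc. Its Fourier coefficients are $O(1/B)$ and vanish for $|a|>B$. Insert each of the two functions in (7), and sum over $n$. ∎

Proposition 5 and a dyadic summation give $\mathbb E\,Z([N],1/(4N))^m\lessapprox1$ for $m\le m_*$. Consequently
$$\sum_{n\in[N]^m_*}\rho_N(n)\lessapprox N^m\qquad(m\le m_*).\tag{8}$$

We need a power saving once the zero relation is removed. Put
$$R_m(N,B)=\sum_{n\in[N]^m_*}(\rho_B(n)-1),$$
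and call $m$ *good* if $R_m(N,N^{1+\eta})\ll N^{m-\eta}$ for some $\eta\in(0,1)$.

**Claim 10.** *Theorem 1 holds for every good $m$.*

*Proof.* Choose smooth functions $0\le\varphi_i^-\le1_{I_i}\le\varphi_i^+$ with
$$\hat\varphi_i^\pm(0)=\lambda_i/N+O(N^{-1-\eta/2}),\qquad\hat\varphi_i^\pm(a)\ll_AN^{-1}\big(1+|a|N^{-1-\eta/2}\big)^{-A}$$
for every $A$. Sum (7) over $n$, for either choice of sign. The zero relation contributes $\lambda_1\cdots\lambda_m+O(N^{-\eta/2})$. The other relations of size at most $N^{1+\eta}$ contribute $\ll N^{-m}R_m(N,N^{1+\eta})\ll N^{-\eta}$. The remaining ones contribute $O(N^{-1})$ when $A$ is large. ∎

Every $m\le d+1$ is good, as there are no nonzero relations. We argue by induction. In the next two sections we fix $m$ with $d+2\le m\le m_0$, and we assume that all smaller integers are good, with a common exponent $\eta_0$. Note that $5\le m\le m_*-1$.

## 6 Neglecting short relations and pairs of relations

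A tuple can have many relations of size about $N$ in two ways: it may have one much shorter relation, or it may have two independent ones. We treat these in turn.

**Lemma 11.** *For $1\le B\le N$, the number of $n\in[N]^m_*$ having a relation of size at most $B$ with no zero entry is $\lessapprox N^m(B/N)^2$.*

*Proof.* Fix a smooth, even, compactly supported $\chi\ge0$ with $\chi\ge1$ on $[-1,1]$. Put
$$\psi(x)=\sum_{a\ne0}\chi(a/B)e(ax),\qquad F=\sum_{n\in[N]}\psi(P(n)).$$
All terms in the Fourier expansion of $\mathbb EF^m$ are non-negative, so $\mathbb EF^m$ bounds the number in question.

The function $\psi$ is real, has mean zero, and satisfies $\int\psi^2\ll B$ and $\int\psi^4\ll B^3$. As $d\ge3$, any four values of $P$ are independent. Hence
$$\mathbb EF^4\ll N^2B^2+NB^3\ll N^2B^2.$$

Let $\varepsilon>0$, and put $w=N^\varepsilon/B$, $\lambda=Nw$ and $Z=Z([N],w)$. By Poisson summation, $|F|\ll N+BZ$.

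On the set where $Z<N^\varepsilon\lambda$ we have $|F|\ll N^{1+2\varepsilon}$. This set contributes $\ll N^{(1+2\varepsilon)(m-4)}N^2B^2$ to $\mathbb E|F|^m$. On its complement we have $|F|\ll BZ$. By Proposition 5 and a dyadic summation, the complement contributes
$$\ll N^{2\varepsilon}B^m\lambda^{m-u}\ll N^{m+O(\varepsilon)}(B/N)^u.$$
Since $u\ge2$, the lemma follows. ∎

**Lemma 12.** *There is an $\eta_1>0$ such that $\sum_{n\in[N]^m_*}\rho_{N^{1+\eta_1}}(n)\lessapprox N^{m+\eta_1}$.*

*Proof.* Put $\ell=m-1$, and choose $\eta_1>0$ with $(1-\ell\eta_1)(1+\eta_0)>1+\eta_1$. Since $\ell$ is good, Lemma 9 gives
$$p(N',w,k)\ll(N'w/k)^\ell\qquad\text{if }k\ge\ell\text{ and }1\le1/(4w)\le(N')^{1+\eta_0}.\tag{9}$$
Write $\lambda=Nw$. We will prove that
$$p(N,w,k)\lessapprox\lambda^\ell k^{-\ell-1}\qquad\text{for }\lambda=N^{-\eta_1}/4\text{ and }k\ge m.\tag{10}$$
Summation over $k$ then gives $\mathbb E(Z([N],w))_m\lessapprox\lambda^{m-1}$, and the lemma follows from Lemma 9.

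Fix a small $\theta>0$. Consider more generally a pair $(\lambda,k)$ with $\lambda\ge N^{-\eta_1}/4$, $k\ge m$ and $k/\lambda\ge N^{\eta_1/2}$.

If $k\ge\lambda^{-\ell}$, which includes the case $\lambda\ge1$, then Proposition 5 gives
$$p(N,w,k)\lessapprox\lambda^{d+1}k^{-\ell-2}\le\lambda^\ell k^{-\ell-1}.$$
If $k<\lambda^{-\ell}$ and $k\le N^\theta$, then (9) gives the same bound up to a factor $N^\theta$.

In the remaining case $N^\theta<k\ll N^{\ell\eta_1}$. Apply (3) and Lemma 7 with $X=N$, $K=\lceil N^\theta\rceil$ and $D=\lceil kN^{-\theta}\rceil$. Then $M\to\infty$, and our choice of $\eta_1$ allows us to bound $q$ by (9). Since $E\le D$, we get
$$\frac D{E^2}\,q\lessapprox\frac D{E^2}\Big(\frac{\lambda E}{Dk}\Big)^\ell\le\frac1D\Big(\frac\lambda k\Big)^\ell.$$
Therefore
$$p(N,w,k)\lessapprox p(N,TKw,Kk/T)+N^{O(\theta)}\lambda^\ell k^{-\ell-1}.$$

Repeat the argument for the first term on the right. Replacing $(\lambda,k)$ by $(TK\lambda,Kk/T)$ decreases $\lambda^\ell k^{-\ell-1}$, and changes $k/\lambda$ only by a factor $N^{o(1)}$. We start from $k/\lambda\ge N^{\eta_1}$, and after $O(1/\theta)$ repetitions we would have $\lambda\ge1$. The process therefore stays in the permitted range and stops. This proves (10) up to a factor $N^{O(\theta)}$, and $\theta$ is arbitrary. ∎

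The two lemmas reduce the problem from counting relations to counting tuples.

**Claim 13.** *The integer $m$ is good provided that, for some $\eta_2>0$, only $O(N^{m-\eta_2})$ tuples in $[N]^m_*$ have a nonzero relation of size at most $N^{1+\eta_2}$.*

*Proof.* Let $\eta=\min(\eta_0,\eta_1,\eta_2)/10$ and $B=N^{1+\eta}$. If a tuple has two independent relations of size at most $B$, then (6) gives
$$\rho_B(n)\ll N^{-2(\eta_1-\eta)}\rho_{N^{1+\eta_1}}(n).$$
By Lemma 12, these tuples contribute $\lessapprox N^{m-\eta_1+2\eta}$ to $R_m(N,B)$.

For every other tuple, the nonzero relations of size at most $B$ are multiples of a shortest one, and there are at most $2B/\mu_1$ of them. We distinguish three kinds of tuples.

- Those whose shortest relation has a zero entry contribute at most $mNR_{m-1}(N,B)\ll N^{m-\eta_0}$.
- Among the rest, those with $\mu_1\le N^{1-\eta_2/2}$ contribute $\lessapprox N^{m+\eta-\eta_2/2}$. This follows from Lemma 11 by summing dyadically over $\mu_1$.
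- Those with $\mu_1>N^{1-\eta_2/2}$ contribute $\ll N^{\eta+\eta_2/2}N^{m-\eta_2}$, by hypothesis.

All four contributions are $O(N^{m-\eta})$. ∎

## 7 Concluding the proof of Theorem 1

Suppose that no $\eta_2$ as in Claim 13 exists. Then, along a sequence $N\to\infty$, there is a set $\mathcal E\subseteq[N]^m_*$ of $N^{m-o(1)}$ tuples, each with a nonzero relation $a(n)$ of size at most $N^{1+o(1)}$. We call a subset of $[N]^j$ *dense* if it has $N^{j-o(1)}$ elements.

To compare the relations of different tuples, we regard them as finitely supported functions on $\mathbb Z$:
$$A(n)=\sum_{i=1}^ma_i(n)\,1_{\{n_i\}}.$$
We put $A(n)=0$ for $n\notin\mathcal E$.

Let $t$ be the least positive integer with $2^t>m+t-d-1$. Since $m\le m_0$, the integer $\lfloor\log_2u\rfloor+1$ has this property, and so
$$m+t\le m_*.$$
Since $m\ge d+2$, we have $t\ge2$. The minimality of $t$ then gives
$$m\ge2^{t-1}-t+d+2\ge2t-1.\tag{11}$$

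**Lemma 14.** *Let $\mathcal E'\subseteq\mathcal E$ be dense, and let $I\subseteq[m]$ have $t$ elements. On some dense subset of $\mathcal E'$ we can write $A=\sum_{i\in I}G_i$, where $G_i(n)$ is a rational-valued function on $\mathbb Z$ which does not depend on $n_i$.*

*Proof.* A *box* is a choice of two values $n_i^0,n_i^1\in[N]$ for each $i\in I$, and of one value $n_i\in[N]$ for each $i\notin I$. It has $2^t$ vertices $n^\omega\in[N]^m$, indexed by $\omega\in\{0,1\}^I$.

If $\mathcal E'$ has density $\vartheta$ in $[N]^m$, then $t$ applications of the Cauchy–Schwarz inequality show that at least $\vartheta^{2^t}N^{m+t}$ boxes have all their vertices in $\mathcal E'$. Only $O(N^{m+t-1})$ boxes have a repeated entry, and we discard them. The others are elements of $[N]^{m+t}_*$. By (8) and Markov's inequality, at least half of them have $\rho_N\le N^{o(1)}$.

Fix such a box, and let $H$ be a positive integer. The $H^{2^t}$ sums
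$$\sum_\omega c_\omega A(n^\omega),\qquad c_\omega\in[H],$$
are relations of the box, of size at most $HN^{1+o(1)}$. By (6) they take at most $H^{m+t-d-1}N^{o(1)}$ values. As $2^t>m+t-d-1$, two of them coincide for a suitable $H=N^{o(1)}$. Hence
$$\sum_\omega c_\omega A(n^\omega)=0\tag{12}$$
for a nonzero integer vector $c$ of size $N^{o(1)}$.

There are only $N^{o(1)}$ such vectors, so one of them serves for a dense set of boxes. Choose $\omega_0$ with $c_{\omega_0}\ne0$. By the pigeonhole principle we can fix the $t$ entries not used by the vertex $\omega_0$, in such a way that $n=n^{\omega_0}$ still ranges over a dense subset of $\mathcal E'$. Every other vertex uses one of the fixed entries, and so is independent of $n_i$ for some $i\in I$. Solving (12) for $A(n^{\omega_0})$ proves the lemma. ∎

The conclusion of Lemma 14 is inherited by subsets. Applying the lemma to each $I$ in turn, we find a dense set $\mathcal E^*$ on which it holds for all $t$-element sets $I$.

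Now double all $m$ coordinates. By the Cauchy–Schwarz inequality again, there is a dense set of $(n^0,n^1)\in[N]^{2m}_*$ for which all $2^m$ vertices $n^\omega$ lie in $\mathcal E^*$. For such a box, write the nonzero map $\omega\mapsto A(n^\omega)$ as a multilinear polynomial in $\omega\in\{0,1\}^m$. Its iterated difference in any $t$ of the variables vanishes, so its degree is at most $t-1$.

Let $\prod_{i\in Y}\omega_i$ be a monomial of highest degree, with coefficient $A_Y\ne0$. Then $A_Y$ equals the iterated difference of $A(n^\omega)$ in the variables $\omega_i$ with $i\in Y$, whatever values the other variables take. In particular, $A_Y$ is a relation of size at most $N^{1+o(1)}$.

Let $j\notin Y$. Taking $\omega_j=1$ shows that $A_Y$ vanishes at $n_j^0$, and taking $\omega_j=0$ shows that it vanishes at $n_j^1$. So $Y$ is not empty, and $A_Y$ is a nonzero relation of the $2|Y|$ integers $n_i^0,n_i^1$ with $i\in Y$.

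One set $Y$ occurs for a dense set of boxes. Projecting these boxes, we obtain a dense subset of $[N]_*^{2|Y|}$ whose members have nonzero relations of size at most $N^{1+o(1)}$. But (11) gives $2|Y|\le2t-2<m$, so $2|Y|$ is good. This is a contradiction.

Claim 13 now shows that $m$ is good. By induction every $m\le m_0$ is good, and Theorem 1 follows from Claim 10. ∎

## 8 Proof of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Suppose that $\alpha_0$ lies in the middle third of the arc, and that $\|\alpha_j\|\le\lambda/(3dN^{j+1})$ for $1\le j\le d$. Then $Z_N=N$. For large $N$ this event has probability $c_d\lambda^{d+1}N^{-(d+1)(d+2)/2}$, which proves the first assertion.

Let $d=2$, so that $m_*=6$. After translating $\alpha_0$, Proposition 5 gives
$$\Pr(Z_N\ge k)\lessapprox k^{-6}\qquad(1\le k\le N),$$
since the range $k\ll N^\varepsilon$ is trivial. Summation over $k$ yields $\mathbb EZ_N^m\lessapprox N^{\max(0,m-6)}$. The matching lower bound follows from the first assertion when $m\ge6$, and from $\mathbb EZ_N^m\ge(\mathbb EZ_N)^m=\lambda^m$ otherwise. ∎

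*Proof of Corollary 3.* We use the variance argument of [RS]. Let $W_N$ be the integral in the statement, which does not depend on $\alpha_0$, and put $W=|J_1|\cdots|J_\ell|$. Theorem 1 gives $\mathbb EW_N=W+O(N^{-c})$, where we may assume that $c\le1$.

Write $W_N^2$ as an integral over two translations $y$ and $y'$. If $\|y-y'\|>C/N$ for a suitable constant $C$, the two families of arcs do not meet. The integrand then counts $2\ell$-tuples of distinct integers, and by Theorem 1 its mean is $W^2+O(N^{-c})$.

The remaining pairs $(y,y')$ have measure $O(1/N)$. For them the integrand is at most the $2\ell$th power of the count in one arc of length $O(1/N)$, whose mean is bounded by Theorem 1. Hence
$$\mathbb E(W_N-W)^2\ll N^{-c}.$$

Put $N_j=j^A$ for an integer $A>1/c$. By the Borel–Cantelli lemma, almost surely $W_{N_j}\to W$ for all choices of intervals with rational endpoints.

Given arbitrary intervals $J_i$, choose rational intervals $J_i^-$ and $J_i^+$ which are slightly smaller and slightly larger at both ends. Since $N_{j+1}/N_j\to1$, for large $j$ and $N_j\le N\le N_{j+1}$ we have
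$$J_i^-/N_j\subseteq J_i/N\subseteq J_i^+/N_{j+1}.$$
Thus $W_N$ lies between the integral for the $J_i^-$ at $N_j$ and the integral for the $J_i^+$ at $N_{j+1}$. Letting $J_i^\pm$ approach $J_i$ gives $W_N\to W$. ∎
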